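# Condensate fraction and critical entropy of an interacting Bose gas in an anharmonic trap

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the condensate of a repulsive Bose gas responds to a change of the trap $V=\frac12\omega^2r^2+\lambda r^4$. The results are derived from the many-body Gibbs state in the thermodynamic limit, for a dilute hard core together with a long-range repulsion of arbitrary strength. At fixed temperature the condensate fraction increases with $\lambda$. At fixed entropy it decreases, so tightening the quartic confinement cannot create a condensate, although it raises the critical temperature. A reversible change of $(\omega,\lambda)$ can create a condensate, for some particle number and coupling, if and only if it lowers $\omega$ or $\lambda/\omega^3$. We also obtain a necessary and sufficient criterion for increasing radial perturbations of the harmonic trap, and the sharp entropy threshold for condensation in convex traps.

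## I. Introduction

The shape of the confining potential is one of the few properties of a trapped Bose gas that can be changed reversibly. This gives a route to Bose-Einstein condensation (BEC) without loss of atoms. Pinkse *et al.* [1] calculated the resulting change of phase-space density for an ideal gas in power-law traps, and observed it. Stamper-Kurn *et al.* [2] crossed the transition with a narrow optical dimple and found that interactions substantially reduce the yield. Houbiers, Stoof and Cornell [3] predicted that a weakly interacting gas can be condensed by slowly lowering the frequency of a harmonic trap. Ideal-gas entropy criteria were developed further in Refs. [4,5].

The ideal gas with quartic confinement was treated in Refs. [6,7]. Haldar *et al.* [8] studied the interacting gas in a quadratic plus quartic trap numerically, with an approximate many-body method. They found that the critical temperature $T_c$ and the condensate fraction grow with the quartic coefficient $\lambda$. They took this as evidence that a condensate can be formed by tuning $\lambda$ slowly. However, compression also heats the gas, so the question has to be decided at constant entropy.

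The mean-field shift of $T_c$ in a harmonic trap is due to Giorgini *et al.* [9]. The transition in that trap has been derived rigorously in the Gross-Pitaevskii limit [10] and in a semiclassical mean-field limit [11]. A recent preprint treats homogeneous hard spheres at low positive temperature [12]. To our knowledge, no comparison of different traps at equal entropy has been proved for an interacting gas at arbitrary coupling.

Our aim is to prove such a comparison. The main result, Theorem 4, gives the complete ordering of quadratic plus quartic traps. It confirms the isothermal trend of Ref. [8] and shows that the adiabatic trend is the opposite one. We expand neither in $\lambda$ nor in the coupling.

Section II defines the model and derives its thermodynamic limit. Section III contains the results for general, harmonic and anharmonic traps, and Sec. IV concludes.

## II. Methodology

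### A. Hamiltonian and limiting equations

We set $\hbar=m=k_B=1$. A *trap* is a convex function $V$ on $\mathbb R^3$ with $V(0)=0$ and $V>0$ elsewhere. We consider $N$ bosons with

$$
H_L=\sum_i\Big[-\tfrac12\nabla_i^2+V(x_i/L)\Big]+\sum_{i<j}\big[v_L(x_i-x_j)+g\,w_L(x_i-x_j)\big],\tag{1}
$$

in the limit $L\to\infty$, $N/L^3\to n>0$.

The short-range potential $v_L$ is even, takes values in $[0,\infty]$, and satisfies $\int_{|x|>d}v_L\to0$ for every $d>0$. This includes hard spheres whose diameter, in units of the thermal wavelength, tends to zero arbitrarily slowly.

The long-range part is a Kac potential, $w_L(x)=\ell^{-3}w(x/\ell)$ with $1\ll\ell\ll L$. Here $w\ge0$ is even, continuous and compactly supported, with $\hat w\ge0$ and $\int w=1$. The coupling $g\ge0$ is fixed and arbitrary.

Put $\Lambda=(T/2\pi)^{3/2}$ and $G_a(u)=\sum_{k\ge1}k^{-a}e^{-ku}$, so that $G_a'=-G_{a-1}$. We shall show that the limit is described by

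$$
\rho=\Lambda G_{3/2}(u)+\rho_0,\qquad Tu=V+g\rho-\mu,\qquad u,\rho_0\ge0,\qquad u\rho_0=0.\tag{2}
$$

The chemical potential is fixed by $\int\rho=n$, and the condensate fraction is $f=n^{-1}\int\rho_0$. The entropy per particle $s$ is given by

$$
ns=\Lambda\int\big[\tfrac52G_{5/2}(u)+uG_{3/2}(u)\big]dx .
$$

For $g=0$ we have $\mu\le0$. The condensate then consists of the atoms left over at $\mu=0$. It is a point mass at the origin, which we omit from $\rho$.

To solve (2), write $\mu=y_0-Tu_0+g\Lambda G_{3/2}(u_0)$ with $y_0,u_0\ge0$ and $y_0u_0=0$. For $u\ge u_0$ define

$$
\psi(u)=g\Lambda\big[G_{3/2}(u_0)-G_{3/2}(u)\big],\qquad y(u)=y_0+T(u-u_0)+\psi(u).\tag{3}
$$

Then $u(x)=u_0$ where $V\le y_0$, and $y(u(x))=V(x)$ elsewhere. Let $\Omega(y)$ be the volume of $\{V\le y\}$. Integration over level sets gives

$$
(1-f)n=\int d\nu,\qquad ns=\int h\,d\nu,\qquad gfn=\int_0^{y_0}\Omega(y)\,dy,\tag{4}
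$$

where, on $u>u_0$,

$$
d\nu=\Lambda\,\Omega(y(u))\,G_{1/2}(u)\,du,\qquad h(u)=u+\frac{3G_{3/2}(u)}{2G_{1/2}(u)}.\tag{5}
$$

The function $h$ is strictly increasing, because $G_{1/2}^2\le G_{3/2}G_{-1/2}$ by the Cauchy-Schwarz inequality.

We describe both phases by a single *degeneracy parameter*,

$$
D=f-u_0\in(-\infty,1).
$$

For $D>0$ it is the condensate fraction. For $D\le0$ the peak phase-space density is $G_{3/2}(-D)$.

Each $T>0$ determines one state, since the particle number increases continuously with $\mu$. Conversely, $D$ fixes $u_0$ and $y_0$, and $\int d\nu$ then increases strictly from $0$ to $\infty$ with $T$. At fixed $T$, the ratio $(1-f)^{-1}\int d\nu$ increases strictly with $D$. Hence $T(D)$ is a continuous decreasing bijection onto $(0,\infty)$.

By (4), $s$ is continuous in $D$. It tends to $0$ as $D\to1$, and to $\infty$ as $D\to-\infty$ because $h\ge u_0$. The values of $T$ and $s$ at $D=0$ are the critical temperature $T_c$ and the critical entropy $s_c$.

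For $D\le0$ and $g=8\pi a_s$, Eqs. (2) are also the usual Hartree-Fock equations for scattering length $a_s$ [9]. Our results for $T_c$ and $s_c$ therefore hold in that theory too.

### B. Derivation from the many-body Gibbs state

Let $F_L$, $S_L$ and $\gamma_L$ be the free energy, entropy and one-body density matrix of the canonical Gibbs state of (1), with $\operatorname{Tr}\gamma_L=N$. Define

$$
F(T)=\mu n-\frac g2\int\rho^2-T\Lambda\int G_{5/2}(u).\tag{6}
$$

**Theorem 1.** *Suppose the temperature tends to $T>0$ as $L\to\infty$. Then $F_L/L^3\to F(T)$, $S_L/N\to s$, and*

$$
\lim_{\delta\to0}\lim_{L\to\infty}\frac{\operatorname{Tr}[\mathbf 1_{|p|\le\delta}\,\gamma_L]}N=f,\qquad \limsup_{L\to\infty}\frac{\|\gamma_L\|}N\le f.\tag{7}
$$

*Moreover, $s$ is strictly increasing in $T$.*

Thus $f$ is the weight of the zero-momentum peak, that is, the generalized condensate of Girardeau [13]. It also bounds the occupation of every single orbital. Limits of this type are known for Kac interactions [14,15]. We give a proof, using the cell method of Ref. [14], because we need the entropy, the hard core and the bound on $\|\gamma_L\|$.

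*Proof.* The free energy density of the ideal gas is

$$
e(\varrho,T)=\sup_{u\ge0}\big[-Tu\varrho-T\Lambda G_{5/2}(u)\big].
$$

It is the limit of the canonical free energy per volume in large Dirichlet cubes whose density tends to $\varrho>0$ [16]. It is nonincreasing in $\varrho$ and, for $\varrho>0$, strictly concave in $T$. Put

$$
\mathcal E_T[\varrho]=\int\big[e(\varrho,T)+V\varrho+\tfrac g2\varrho^2\big].
$$

Inserting $u(x)$ in the supremum and using (2) gives

$$
\mathcal E_T[\varrho]\ge F(T)+\frac g2\int(\varrho-\rho)^2+\mu\Big(\int\varrho-n\Big),\qquad \mathcal E_T[\rho]=F(T).\tag{8}
$$

*Upper bound.* Choose a step function $\varrho$ on finitely many cubes, with $\int\varrho=n$ and $\mathcal E_T[\varrho]\le F+\epsilon$. For $g=0$, the condensate is put in a small cube at the origin, at an arbitrarily small cost.

Dilate these cubes by $L$ and fill them with disjoint cells $Q$ of large fixed side $b$. For large $L$ we can choose integers $j_Q$ with $|j_Q-\varrho b^3|\le2$ and $\sum j_Q=N$. Only finitely many values of $j_Q$ occur.

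In each cell take a finite-rank $j_Q$-particle state whose free energy is within $\epsilon$ of that of the ideal Dirichlet gas. Its eigenfunctions can be chosen smooth, compactly supported, and zero near the coincidence sets $x_i=x_j$. Such functions are dense in $H_0^1$, since these sets have codimension three. The trial state is the symmetrized product over cells. Kinetic energy and entropy are additive because the cells are disjoint.

The pair density of this state is bounded, and vanishes at distances below some $d>0$, uniformly in $L$. The energy due to $v_L$ is therefore at most $CL^3\int_{|x|>d}v_L=o(L^3)$.

For the Kac term we use $j_Qj_{Q'}\le\frac12(j_Q^2+j_{Q'}^2)$ and the Riemann-sum bound $b^3\sum_{Q'}\sup_{Q\times Q'}w_L\le1+o(1)$. They bound its energy by $(\frac g2+o(1))\sum_Qj_Q^2/b^3$. The trap energy is $L^3[\int V\varrho+O(b^{-3})+o(1)]$. Letting $L\to\infty$, then $b\to\infty$, then $\epsilon\to0$, we obtain $\limsup F_L/L^3\le F$.

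*Lower bound.* Drop $v_L$ and put $\rho_L(x)=\rho(x/L)$. Since $0\le\hat w_L\le1$,

$$
\sum_{i<j}w_L(x_i-x_j)\ge\sum_i(w_L*\rho_L)(x_i)-\frac12\int\rho_L^2-\frac N2w_L(0).
$$

Here $w_L(0)\to0$. Also $w_L*\rho_L-\rho_L\to0$ uniformly, because $\rho$ is uniformly continuous. With $k_L=\frac12p^2+Tu(x/L)$, it follows that

$$
H_L\ge\sum_i(k_L)_i+L^3C_0-o(L^3),\qquad C_0=\mu n-\frac g2\int\rho^2 .
$$

Let $K\le p^2/4$ be a bounded one-body operator, and let $F_L(K)$ be the free energy of $H_L-\sum_iK_i$ at the given temperature $T_L\to T$. We bound the canonical partition function by the grand canonical one with chemical potential $-\epsilon$. This gives

$$
F_L(K)\ge L^3C_0-\epsilon N+T_L\operatorname{Tr}\ln\big(1-e^{-(k_L-K+\epsilon)/T_L}\big)-o(L^3).\tag{9}
$$

Take $K=\eta\chi$, with $\chi=\mathbf 1_{|p|>\delta}$ and $|\eta|\le\delta^2/4$. Expand the logarithm, apply the Golden-Thompson inequality to each term, and let $\epsilon\to0$ after $L\to\infty$. The result is

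$$
\liminf\frac{F_L(\eta\chi)}{L^3}\ge F_\eta:=C_0+T\iint\ln\big(1-e^{-(p^2/2-\eta\chi)/T-u(x)}\big)\frac{dx\,dp}{(2\pi)^3}.
$$

Since $F_0=F$, the free energy converges.

*Condensate.* The variational principle gives $\operatorname{Tr}K\gamma_L\le F_L-F_L(K)$. Letting $\eta\to0$ from both sides, we find

$$
\lim_{L\to\infty}\frac{\operatorname{Tr}\chi\gamma_L}{L^3}=-\partial_\eta F_\eta\big|_{\eta=0}=\iint\frac{\chi}{e^{p^2/2T+u}-1}\frac{dx\,dp}{(2\pi)^3}.
$$

This tends to $(1-f)n$ as $\delta\to0$, which proves the first part of (7).

Next take $K=\frac14\delta^2\chi|\phi\rangle\langle\phi|\chi$, where $\phi$ is a normalized leading eigenvector of $\gamma_L$. By interlacing of eigenvalues, this rank-one term changes the trace in (9) by at most $|\ln(1-e^{-\epsilon/T_L})|$. Hence $\operatorname{Tr}K\gamma_L=o(N)$. The second part of (7) now follows from

$$
\|\gamma_L\|^{1/2}\le\|\gamma_L^{1/2}\chi\phi\|+\big(\operatorname{Tr}(1-\chi)\gamma_L\big)^{1/2}.
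$$

*Entropy.* Use the density at temperature $T$ as a trial density in (8) at $T'\ne T$. Strict concavity of $e$ gives

$$
F(T')<F(T)-(T'-T)\,n\,s(T).
$$

Exchanging $T$ and $T'$ shows that $s$ is strictly increasing. As $s$ is continuous, it also shows that $F'=-ns$. The functions $F_L$ are concave in the temperature, so their derivatives converge as well. ∎

In particular, both $T$ and $s$ are strictly decreasing functions of $D$, and the gas is condensed exactly when $s<s_c$.

## III. Results

### A. Response of temperature and entropy to a change of trap

Consider radial traps $V_t(r)$, jointly smooth in $t$ and $r>0$, and put $W=\partial_tV_t$. Primes on radial functions denote $\partial_r$. We call the family a *compression* if $W'>0$ and $0\le W\le C(1+r)^kV_t$, locally uniformly in $t$.

Fix $n$, $g$ and $D$. Define the condensate radius $R\ge0$ by $V(R)=y_0$, and define $r=r(u)>R$ by $V(r)=y(u)$. Let $\overline W(R)$ be the mean of $W$ over the ball of radius $R$, with $\overline W(0)=0$. Put

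$$
A=rV'+2(V-y_0)+\psi,\qquad B=W(r)-\overline W(R)>0.\tag{10}
$$

Averages and covariances will refer to the probability measure

$$
dP=\frac1Z\,\frac{3A}{rV'}\,d\nu ,
$$

where $Z>0$ is the normalization. Finally we introduce two functions that depend only on the deformation, and not on the state of the gas:

$$
q_c(r)=\frac1{r^cV'(r)}\int_0^rz^{c-1}W'(z)\,dz,\qquad c=3,4.\tag{11}
$$

**Theorem 2.** *For any compression, at fixed $n$, $g$ and $D$,*

$$
\partial_t\ln T=2\langle B/A\rangle>0,\qquad n\,\partial_ts=-Z\operatorname{Cov}(h,B/A).\tag{12}
$$

*If $q_3$ and $q_4$ are nondecreasing, then $\partial_ts\le0$. This inequality is strict if $g>0$ or $q_3'>0$.*

Since $T$ and $s$ decrease with $D$, every compression raises $D$ at fixed temperature. A compression satisfying the criterion cannot raise $D$ at fixed entropy.

*Proof.* Fixing $D$ fixes $u_0$ and $f$. If $y_0>0$, then $\int(y_0-V_t)_+=gfn$ is constant, so $\partial_ty_0=\overline W(R)$. Otherwise $y_0=R=0$ for all $t$, and the same formula holds.

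By (3), $T\partial_Ty=V-y_0+\frac12\psi$. Differentiating $V_t(r)=y(u)$ at fixed $u$ gives

$$
\partial_t\ln(\Lambda r^3)=\frac3{rV'}\Big[\frac A2\,\partial_t\ln T-B\Big].\tag{13}
$$

Convexity gives $rV'\ge V$. Hence $1\le A/(rV')\le4$, and $B/(rV')$ is polynomially bounded. Also $r(u)$ grows at most linearly, while $G_{1/2}$ is integrable and decays exponentially. We may therefore differentiate (4) under the integral, and the implicit function theorem shows that $T$ is differentiable in $t$.

Since $\int d\nu$ is constant, (13) gives the first formula in (12). Differentiating $\int h\,d\nu$ then gives the second.

Two nondecreasing functions have nonnegative covariance, and it is positive here if both are strictly increasing. It therefore suffices to show that $B/A$ increases with $r$. The difficulty is the implicit term $\psi$, which contains the interaction. We remove it by comparing $A$ with

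$$
A_c=rV'+(c-1)(V-y_0),\qquad A_c'=rV''+cV'>0,\qquad c=3,4.
$$

Differentiating (11) gives $W'=q_c'\,rV'+q_cA_c'$. Consequently

$$
(q_cA_c-B)'=(c-1)(V-y_0)\,q_c'\ge0\qquad(r>R).
$$

If $R>0$, an integration by parts gives

$$
B(R)=R^{-3}\int_0^Rz^3W'\,dz=q_4(R)\,RV'(R)\le q_c(R)A_c(R),\tag{14}
$$

since $q_4\le q_3$. If $R=0$, then $B\to0$ as $r\to0$, while $q_cA_c\ge0$. In both cases $B\le q_cA_c$ for all $r>R$. It follows that

$$
B'A_c-BA_c'=q_c'\,rV'A_c+(q_cA_c-B)A_c'\ge0.\tag{15}
$$

Now regard $\psi$ as a function of $V$. Its slope is

$$
\theta=\frac{g\Lambda G_{1/2}(u)}{T+g\Lambda G_{1/2}(u)}\in[0,1),
$$

which decreases with $u$. Since $\psi=0$ at $V=y_0$, we have $\psi\ge\theta(V-y_0)$, strictly if $g>0$. Moreover $A'=(1-\theta)A_3'+\theta A_4'$. Therefore

$$
B'A-BA'=W'\big[\psi-\theta(V-y_0)\big]+(1-\theta)(B'A_3-BA_3')+\theta(B'A_4-BA_4').
$$

All three terms are nonnegative. The first is positive if $g>0$, and the second is positive if $q_3'>0$. ∎

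### B. BEC in the isotropic harmonic trap

For perturbations of the harmonic trap the criterion takes a simple form, and it is also necessary.

**Theorem 3.** *Consider a compression with $V_0=\frac12\omega^2r^2$. Then $\partial_ts\le0$ at $t=0$, for all $n$, $g$ and $D$, if and only if*

$$
\frac{W(r)-\overline W(r)}{r^2}\quad\text{is nondecreasing in }r.\tag{16}
$$

*Proof.* By (14), the function in (16) equals $\omega^2q_4$. For the harmonic trap, an integration by parts in (11) gives

$$
q_3(r)=q_4(r)+\int_0^1z^3q_4(rz)\,dz .
$$

So (16) makes both functions nondecreasing, and Theorem 2 applies.

Conversely, suppose $q_4'(R)<0$ for some $R>0$. Take condensed states with this radius and with $g\Lambda=MT$, where $M$ is fixed. Equation (4) determines the corresponding $n$ and $f$. Then $\psi=MT\varphi$, where $\varphi=\zeta(3/2)-G_{3/2}(u)$.

As $T\to0$ we have $r-R=T(u+M\varphi)/V'(R)+o(T)$. Using $W'-q_4A_4'=q_4'\,rV'$, we obtain

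$$
\frac BA=q_4(R)+T\Big[C_1u+M\frac{q_4'(R)}{V'(R)}\,\varphi(u)\Big]+o(T),
$$

with $C_1$ independent of $M$. The measure $P$ tends to $dP_0=G_{1/2}\,du/\zeta(3/2)$.

The density $dP/dP_0$ is polynomially bounded in $u$, uniformly for small $T$. So is $T^{-1}[B/A-q_4(R)]$: this follows from smoothness for $Tu\le1$, and from the growth bound on $W$ for $Tu\ge1$. Dominated convergence gives

$$
\frac{\operatorname{Cov}(h,B/A)}T\to C_1\operatorname{Cov}_{P_0}(h,u)+M\frac{q_4'(R)}{V'(R)}\operatorname{Cov}_{P_0}(h,\varphi).
$$

The last covariance is positive. The limit is therefore negative for large $M$, and (12) gives $\partial_ts>0$ for small $T$. ∎

An increase of the frequency, $W\propto r^2$, makes the function in (16) constant. It leaves $D$ unchanged in the ideal gas at fixed entropy. By Theorem 2 it lowers $D$ strictly for every $g>0$. This proves, in the model (1), the effect predicted in Ref. [3], at all couplings and on both sides of the transition.

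### C. BEC in the anharmonic trap

Let $V=\frac12\omega^2r^2+\lambda r^4$, with $\omega>0$ and $\lambda\ge0$. The critical temperature, condensate fraction and entropy are given by (4) with

$$
\Omega(y)=\frac{4\pi}3\bigg[\frac{4y}{\omega^2+\sqrt{\omega^4+16\lambda y}}\bigg]^{3/2}.
$$

Measure energies in units of $T_*=\omega n^{1/3}$, positions in units of $T_*^{1/2}/\omega$, and densities in units of $T_*^{3/2}$. The relation between $s$ and $D$ then depends only on

$$
\alpha=\frac{\lambda n^{1/3}}{\omega^3},\qquad \kappa=g\,\omega^{1/2}n^{1/6}.\tag{17}
$$

By dominated convergence in (4), it is continuous for $\alpha,\kappa\ge0$.

**Theorem 4.** *For the quadratic plus quartic trap the following hold.*

*(a) For every $n$ and $g$, at fixed $T$, the parameter $D$ increases strictly with $\lambda$. For $\lambda>0$,*

$$
0<\frac{\partial\ln T_c}{\partial\ln\lambda}<\frac13 .
$$

*(b) At fixed $s$, the parameter $D$ decreases strictly with $\alpha$ and with $\kappa$. The critical entropy $s_c$ also decreases strictly with both.*

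*(c) If*

$$
\omega_2\ge\omega_1\quad\text{and}\quad\lambda_2/\omega_2^3\ge\lambda_1/\omega_1^3,\tag{18}
$$

*then an isentropic change from $(\omega_1,\lambda_1)$ to $(\omega_2,\lambda_2)$ does not increase the condensate fraction for any $n$, $g$ and $s$. If (18) fails, there are $n$, $g$ and $s$ for which this change condenses a normal gas.*

*Proof.* First vary $\lambda$. Then $W=r^4$ and

$$
q_c=\frac4{c+3}\,\frac{r^2}{\omega^2+4\lambda r^2},
$$

which has a positive derivative. Theorem 2 gives the monotonicity in (a) and the dependence on $\alpha$ in (b). Its proof also gives $B/A\le B/A_3\le q_3<1/(6\lambda)$. Together with (12), this yields the bound $1/3$.

Next take $\omega_t=e^t\omega$ and $\lambda_t=e^{3t}\lambda$, with $g>0$. This increases $\kappa$ at fixed $\alpha$. Now $W=\omega^2r^2+3\lambda r^4$, and

$$
q_3=\frac12,\qquad q_4=\frac{\frac25\,\omega^2+\frac37\,(4\lambda r^2)}{\omega^2+4\lambda r^2}.
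$$

Both are nondecreasing because $\frac37>\frac25$. Theorem 2 completes (b).

Under (18) neither $\alpha$ nor $\kappa$ decreases, which proves the first part of (c). There are two ways in which (18) can fail.

- If $\lambda_2/\omega_2^3<\lambda_1/\omega_1^3$, take $g=0$. Then $s_{c,2}>s_{c,1}$ by (b).
- If $\omega_2<\omega_1$, let $n\to0$ with $gn^{1/6}=1$. Both values of $\alpha$ tend to zero, while $\kappa_2<\kappa_1$ stay fixed. By (b) and continuity, $s_{c,2}>s_{c,1}$ for small $n$.

In either case, a gas with $s_{c,1}<s<s_{c,2}$ is normal before the change and condensed after it. ∎

The obstruction cannot be avoided by changing the trap quickly or along an indirect path.

**Corollary.** *Start from the Gibbs state of (1) in the trap $(\omega_1,\lambda_1)$, with limiting condensate fraction $f_1$. Apply any finite sequence of unitary evolutions and thermalizations, where a thermalization replaces the state by the Gibbs state of the current Hamiltonian with the same mean energy. Suppose the sequence ends with a thermalization in the trap $(\omega_2,\lambda_2)$, with the original interactions, at a temperature that has a finite positive limit. If (18) holds, the final condensate fraction is at most $f_1$. If also $f_1=0$, every orbital has occupation $o(N)$ in the final state.*

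*Proof.* Unitary evolution preserves the von Neumann entropy, and thermalization cannot lower it. Theorem 1 therefore gives $s_2\ge s_1$. Since $D$ decreases with $s$, Theorem 4(b) gives $D_2\le D_1$. Now apply (7). ∎

**Axial quartic confinement.** A laser beam along the axis produces the trap [6]

$$
\tfrac12\omega_\perp^2r_\perp^2+\tfrac12\omega_z^2z^2+\lambda r_\perp^4 .
$$

Here too, $D$ increases strictly with $\lambda$ at fixed $T$, and decreases strictly at fixed $s$.

To prove this, note that (4) involves only $\Omega$. We may replace the trap by the radial function $V(r)$ defined by $\Omega(V(r))=4\pi r^3/3$. For $\lambda>0$, integration over $z$ gives

$$
\Omega_y=\frac{\sqrt2\,\pi}{\omega_z\sqrt\lambda}\,\xi,\qquad \tan\xi=\frac{4\sqrt{\lambda y}}{\omega_\perp^2},
$$

where the subscript denotes a derivative. It follows that

$$
\frac{rV''}{V'}=2-\frac{3\,\Omega\,\Omega_{yy}}{\Omega_y^2}=2-3\,\frac{2\xi-\sin2\xi}{4\xi^3}\;\xi\cot\xi .
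$$

The fraction on the right equals $\int_0^1(1-z)^2\cos(2\xi z)\,dz$. Both it and $\xi\cot\xi$ are positive and decreasing on $(0,\pi/2)$. Thus $rV''/V'$ increases strictly from 1 to 2. In particular $V$ is convex, $rV'\le3V$, and $V'(rz)/V'(r)$ has a negative $r$-derivative for $0<z<1$.

The scaling $V_\lambda(r)=\lambda^{-1}V_1(\sqrt\lambda\,r)$ gives $\lambda W=\frac12rV'-V$. So $W'>0$ and $W\le V/(2\lambda)$, and the family is a compression. Finally,

$$
2\lambda q_c=1-(c+1)\int_0^1z^{c-1}\frac{V'(rz)}{V'(r)}\,dz
$$

has a positive derivative. Theorem 2 applies, and $\lambda=0$ is included by continuity.

**Size of the increase of $T_c$.** We return to the isotropic trap. At $D=0$ the density is a function $\varrho(V)$ with slope $-\Lambda G_{1/2}/(T+g\Lambda G_{1/2})$, so it is convex. Moreover,

$$
\int_y^\infty\varrho=T\Lambda G_{5/2}+\frac g2\varrho^2\le E(T)\,\varrho(y),\qquad E(T)=T+\frac g2\Lambda\zeta(3/2).
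$$

Let $n_c(T,\lambda)=\int\varrho(V)\,dx$ be the critical number. Convexity and two integrations by parts give

$$
n_c(T,\lambda)\ge n_c(T,0)-\frac{5\lambda}{\omega^2}\int r^2\varrho(\tfrac12\omega^2r^2)\,dx\ge n_c(T,0)\Big[1-\frac{15\lambda E(T)}{\omega^4}\Big].
$$

By (3) and (5), $n_c(T,0)/T^3$ is nondecreasing and is at least its ideal-gas value. Hence, for $b>1$,

$$
b^3\Big[1-\frac{15\lambda}{\omega^4}E\big(bT_c(0)\big)\Big]>1\quad\Longrightarrow\quad T_c(\lambda)<b\,T_c(0).\tag{19}
$$

In oscillator units $\omega=1$ and $n$ becomes $N$. Take the parameters of Ref. [8], namely $N=5000$, $\lambda=10^{-4}$ and $a_s=0.00433$, with $g=8\pi a_s$. Then $T_c(0)<16.1$ and $E(1.01\,T_c(0))<17$, so (19) holds with $b=1.01$. The limiting theory therefore gives an increase below 1%, against about 37% in Ref. [8].

Equation (19) is not a bound at finite $N$. We note, however, that the trap enters the equations of Ref. [8] as a function of the hyperradius. The fourth power of the hyperradius is not $\sum_ir_i^4$, which may account for the difference.

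### D. Entropy threshold in an arbitrary convex trap

The last result needs no symmetry. The known critical entropy of the ideal gas in a homogeneous trap of degree $k$ [1,4] is

$$
\sigma_k=\Big(\frac52+\frac3k\Big)\frac{\zeta(5/2+3/k)}{\zeta(3/2+3/k)}.
$$

**Theorem 5.** *Suppose $V(bx)\ge b^kV(x)$ for all $b\ge1$ and all $x$, where $k\ge1$. Then for every $n$ and $g$,*

$$
f\le(1-s/\sigma_k)_+ .\tag{20}
$$

*Equality holds if $g=0$ and $V$ is homogeneous of degree $k$.*

*Proof.* It suffices to consider $D\ge0$, so that $u_0=0$. The hypothesis gives $\Omega(b^ky)\le b^3\Omega(y)$, so $\Omega(y)/y^{3/k}$ is nonincreasing. The function $y(u)$ is concave with $y(0)\ge0$, so $y(u)/u$ is nonincreasing too. Thus $d\nu$ is a nonincreasing function times $u^{3/k}G_{1/2}\,du$.

Since $h$ is increasing,

$$
\frac s{1-f}=\frac{\int h\,d\nu}{\int d\nu}\le\frac{\int_0^\infty h\,u^{3/k}G_{1/2}\,du}{\int_0^\infty u^{3/k}G_{1/2}\,du}=\sigma_k .
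$$

The last step is a termwise integration. In the stated case of equality, the nonincreasing factor is constant. ∎

Every convex trap satisfies the hypothesis with $k=1$. A gas with $s\ge\sigma_1\approx5.346$ therefore cannot be condensed reversibly in any convex trap, at any coupling. A nonconvex potential, as in Refs. [2,5], is necessary. For quadratic plus quartic traps of any anisotropy, the sharp threshold is $\sigma_2\approx3.602$.

The useful operation in these traps is to remove the quartic term. For $g=0$, an ideal gas at $T_c$ in a strongly quartic isotropic trap has $s$ close to $\sigma_4\approx2.580$. Lowering $\lambda$ reversibly to zero then gives a condensate fraction close to $1-\sigma_4/\sigma_2\approx0.28$.

## IV. Conclusion

We have shown that a quartic term raises the critical temperature of a repulsive Bose gas and lowers its critical entropy, at every coupling of the model (1). In a reversible compression, the heating always outweighs the gain in $T_c$. Condition (18) identifies exactly those changes of a quadratic plus quartic trap that can never produce a condensate. Theorems 2, 3 and 5 extend the analysis to general radial deformations and to all convex traps.

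These results concern the thermodynamic limit and repulsive forces. The interaction enters at full strength through the long-range term, while the hard core is treated in the dilute limit. Finite-size corrections, an attractive van der Waals tail, and short-range correlations at a fixed gas parameter are not covered.
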